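\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\BS}{\mathbf{B}}
\newcommand{\NS}{\mathbf{N}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\IID}{\mathrm{IID}}
\allowdisplaybreaks[1]

\begin{document}

\title{Exact Edge-Isoperimetric Inequalities for Powers of the Hypercube and Yu's Ball-Noise Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n^r$ be the $r$-th power of the $n$-dimensional hypercube graph. Subcubes are known to minimize the edge-boundary in $Q_n^r$ at size $2^{n-1}$ (Kahn, Kalai, and Linial) and, if $r\le n/2-1$, at size $2^{n-2}$ (Yu). We prove that for every $k$, lexicographic sets are optimal at every multiple of $2^{n-k}$, provided that $kr\le10^{-4}n$. This range is best possible up to the constant. For $k=3$ and large $n$, we extend the range to $r\le(\frac12+\eta)n$ for some $\eta>0$, which is impossible for $k=4$. We also show that for all sizes and all $r\le n/2$, the normalized minimum boundary equals the minimum sensitivity to i.i.d.\ noise up to a factor $1+O(1/r)$. Together with an analogous result for sphere noise, this removes the factor $2$ from Yu's bounds for even $r$ and proves his conjecture on ball-noise and sphere-noise stability.
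\end{abstract}
\maketitle

\section{Introduction}

An edge-isoperimetric inequality says how few edges can leave a vertex set of a given size in a graph. We study this question for the graph $Q_n^r$ on $\{-1,1\}^n$, whose edges are the pairs of distinct points at Hamming distance at most $r$. Let $\partial A$ be the set of edges with exactly one endpoint in $A$. We call $A$ \emph{optimal} if it minimizes $|\partial A|$ among the sets of its size. Throughout, $M=|A|$, $\alpha=M/2^n$, $\binom n{\le r}=\sum_{i\le r}\binom ni$, and $[x]^+=\max\{x,0\}$. The \emph{lexicographic set} $L_M$ consists of the $M$ points with the largest values of $\sum_i2^{-i}x_i$. It is a subcube when $M$ is a power of two.

For $r=1$, every $L_M$ is optimal, by the theorem of Harper, Lindsey, Bernstein, and Hart; see \cite{harper,hart}. The minimum equals $2^n\sum_{i\ge1}t_i(\alpha)$, where
\[
t_i(x):=\dist(x,2^{1-i}\ZZ).
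\]
The sum $\sum_it_i$ is the Takagi function. Lev \cite{lev} derived the case $r=1$ from its approximate convexity, known as the Boros--P\'ales inequality.

Much less is known for $r\ge2$. Kahn, Kalai, and Linial \cite{kkl} proved that subcubes of size $2^{n-1}$ are optimal for all $r$. Yu \cite{yu} obtained a linear programming bound which shows that subcubes of size $2^{n-2}$ are optimal for $r\le n/2-1$. Rashtchian and Raynaud \cite{rr} and Kirshner and Samorodnitsky \cite{ks} bounded the number of edges inside exponentially small sets, up to factors depending on $r$. For the related problem of minimizing the average distance, Fang and Huang \cite{fh} recently proved that subcubes of size $2^{n-3}$ are extremal.

\subsection{Ball, Sphere, and I.I.D.\ Noise: A Probabilistic Formulation}

Let $X$ be uniform on $\{-1,1\}^n$, let $Z\in\{-1,1\}^n$ be an independent noise vector, and let $Y=X\circ Z$ be their coordinatewise product. For a Boolean function $f:\{-1,1\}^n\to\{0,1\}$ of mean $\alpha$, the \emph{stability} is $\E[f(X)f(Y)]$ and the \emph{sensitivity} is
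\[
\tfrac12\E|f(X)-f(Y)|=\alpha-\E[f(X)f(Y)].
\]
Let $|Z|$ be the number of entries $-1$ of $Z$. We denote the sensitivity by $\BS_{n,r}[f]$ if $Z$ is uniform on the ball $\{|z|\le r\}$, by $\Sp_{n,r}[f]$ if $Z$ is uniform on the sphere $\{|z|=r\}$, and by $\NS_p[f]$ if the $Z_i$ are i.i.d.\ with $\PP[Z_i=-1]=p$. Then
\[
|\partial A|=2^n\binom n{\le r}\BS_{n,r}[1_A].
\]
Ball noise flips a given coordinate with probability
\[
\beta_{n,r}:=\binom{n-1}{\le r-1}\Big/\binom n{\le r}\le\frac rn.
\]

Let $\Delta_{\rm B}^{(n)}(M,r)$, $\Delta_{\rm S}^{(n)}(M,r)$, and $\Delta_\IID^{(n)}(M,p)$ be the minima of the three sensitivities over sets of size $M$. In each case $\Gamma=\alpha-\Delta$ is the maximal stability. As in \cite{yu}, put $\Gamma_\IID(\alpha,\beta):=\lim_n\Gamma_\IID^{(n)}(\lfloor\alpha2^n\rfloor,\beta)$.

Fix $0<\alpha,\beta\le\frac12$ and let $r/n\to\beta$. Yu \cite[Theorem 2]{yu} showed that $\Gamma_{\rm B}^{(n)}$ and $\Gamma_{\rm S}^{(n)}$ tend to $\Gamma_\IID(\alpha,\beta)$ along odd $r$. Along even $r$, he determined them up to factors $2(1-\beta)$ and $2$. He conjectured that the limits are $\Gamma_\IID(\alpha,\beta)$ and $\frac12\Gamma_\IID(2\alpha,\beta)$, respectively.

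\subsection{Main Results}

Our first result extends the optimality of lexicographic sets to $Q_n^r$.

\begin{thm}[Takagi Bound]\label{thm:lex}
Let $k,r,n$ be positive integers with $kr\le10^{-4}n$. Then every $A\subseteq\{-1,1\}^n$ of size $M=\alpha2^n$ satisfies
\begin{equation}\label{eq:main}
|\partial A|\ge2^n\sum_{i=1}^k\binom{n-i}{\le r-1}t_i(\alpha).
\end{equation}
With $n$ in place of $k$, the right side equals $|\partial L_M|$. In particular, $L_M$ is optimal whenever $2^{n-k}$ divides $M$.
\end{thm}

Thus for every dyadic density, the problem is solved exactly for all radii up to a constant multiple of $n$. The parameter $k$ may also grow with $n$. For arbitrary $M$, the theorem gives $\Delta_{\rm B}^{(n)}(M,r)$ with error at most $2^{-k}\beta_{n,r}$.

The proof, in Section \ref{sec:lex}, is an induction on the dimension for shifted sets. It rests on a weighted form of the Boros--P\'ales inequality that keeps track of the largest influence. When that influence is too small for the induction to work, a martingale argument shows that the set is far from optimal.

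Our second result compares the three noise models at all sizes. By taking complements, it suffices to treat $M\le2^{n-1}$.

\begin{thm}[Comparison of Noise Models]\label{thm:comp}
For $1\le r\le n/2$ and $1\le M\le2^{n-1}$, with absolute implied constants,
\begin{align}
\Delta_{\rm B}^{(n)}(M,r)&=(1+O(1/r))\,\Delta_\IID^{(n)}(M,\beta_{n,r}),\label{eq:ball}\\
\Delta_{\rm S}^{(n)}(M,r)&=(1+O(1/r))\,\Delta_\IID^{(n)}(M,r/n)&&\text{for odd }r,\label{eq:odd}\\
2\Delta_{\rm S}^{(n)}(M,r)&=(1+O(1/r))\,\Delta_\IID^{(n-1)}(M,r/n)&&\text{for even }r.\label{eq:even}
\end{align}
\end{thm}

\begin{cor}[Yu's Conjecture]\label{cor:conj}
Let $0<\alpha,\beta\le\frac12$, $M=\lfloor\alpha2^n\rfloor$, and $r=2\lfloor\beta n/2\rfloor$. Then, as $n\to\infty$,
\[
\Gamma_{\rm B}^{(n)}(M,r)\to\Gamma_\IID(\alpha,\beta)\qquad\text{and}\qquad\Gamma_{\rm S}^{(n)}(M,r)\to\tfrac12\Gamma_\IID(2\alpha,\beta).
\]
\end{cor}

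These are proved in Section \ref{sec:comp}, where we also show that $O(1/r)$ in \eqref{eq:ball} cannot be replaced by $o(1/r)$. Like Polyanskiy \cite{pol} and Yu \cite{yu}, we compare the eigenvalues of the noise operators. The factor $2$ in \cite{yu} comes from Fourier weight on levels near $n$. We remove it by reducing to increasing functions, which have little weight there.

The constant $10^{-4}$ in Theorem \ref{thm:lex} has not been optimized, but the order $n/k$ for the radius is correct. To see this, take $\alpha=2^{-k}$ and $\beta=5/k$ in Corollary \ref{cor:conj}. The limiting stability of a subcube is $\alpha(1-5/k)^k<0.007\alpha$. Hamming balls give $\Gamma_\IID(\alpha,\beta)\ge\PP[G_1>t,G_2>t]$, where $G_1,G_2$ are standard Gaussians with correlation $1-2\beta$ and $\PP[G_1>t]=\alpha$ \cite[Exercise 5.32]{od}. As $k\to\infty$, we have $t^2\sim2k\ln2$. Given $G_1>t$, the variable $t(G_2-t)$ then converges in law to the sum of a standard exponential and an independent $N(-20\ln2,40\ln2)$ variable. Hence $\PP[G_2>t\mid G_1>t]\to\PP[|G_1|>\sqrt{10\ln2}]>0.008$. So for every large $k$, subcubes of size $2^{n-k}$ are not optimal at $r\sim5n/k$ once $n$ is large.

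For $k=3$, lexicographic sets remain optimal past the radius $n/2$.

\begin{thm}[Multiples of $2^{n-3}$]\label{thm:eighth}
There exist $\eta>0$ and $n_0$ such that $L_M$ is optimal in $Q_n^r$ whenever $n\ge n_0$, $r\le(\frac12+\eta)n$, and $2^{n-3}$ divides $M$.
\end{thm}

The proof, in Section \ref{sec:eighth}, adapts the trigonometric estimates of Fang and Huang \cite{fh}. It does not give explicit values of $\eta$ and $n_0$.

Some lower bound on $n$ is needed. For $(n,r,M)=(8,4,32)$, any $32$ points of a ball of radius $2$ form a clique, while $L_{32}$ does not. Also, $2^{n-3}$ cannot be replaced by $2^{n-4}$. In dimension four, a ball $B$ of radius $1$ has $4,6,0$ pairs at distances $1,2,3$, and $L_5$ has $5,4,1$. Hence $B\times\{-1,1\}^{n-4}$ spans $2^{n-4}[\binom{n-4}{r-2}-\binom{n-4}{r-1}]$ more edges than the lexicographic set of the same size. This number is positive for $r=n/2$.

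Letting $n\to\infty$, we obtain exact values for i.i.d.\ noise.

\begin{cor}\label{cor:iid}
Let $0<\alpha,\beta\le\frac12$ and $2^k\alpha\in\ZZ$. If $k\beta\le10^{-4}$ or $k\le3$, then
\[
\Gamma_\IID(\alpha,\beta)=\alpha-\sum_{i=1}^k\beta(1-\beta)^{i-1}t_i(\alpha).
\]
\end{cor}

The optimality of subcubes and lexicographic sets under i.i.d.\ noise was observed in \cite{gmo,lm} for $\beta$ small in terms of the dimension. The range in Corollary \ref{cor:iid} does not depend on the dimension.

The exact results of \cite{harper,kkl,yu} all lie in the range $kr\le n$. We do not know whether Theorem \ref{thm:lex} holds in this whole range.

\section{Proof of Theorem \ref{thm:lex}}\label{sec:lex}

We first collect some facts on shifted functions. We then give the two main estimates and combine them by induction.

\subsection{Fourier Analysis and Shifted Functions}

For a real function $f$ on $\{-1,1\}^n$, let $\hat f_S=\E[f(X)\prod_{i\in S}X_i]$, $\hat f_i=\hat f_{\{i\}}$, and $\W_j[f]=\sum_{|S|=j}\hat f_S^2$. If $Z$ is exchangeable with \emph{eigenvalues} $\mu_j=\E[Z_1\cdots Z_j]$, then the sensitivity of a Boolean $f$ is $\sum_j(1-\mu_j)\W_j[f]$. For i.i.d.\ noise, $\mu_j=(1-2p)^j$.

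Multiplication by $x_1\cdots x_n$ reverses the Fourier levels, and the i.i.d.\ noise kernel is nonnegative. So for real $h$ and $0\le\theta\le1$,
\begin{equation}\label{eq:abs}
\max\Big\{\sum_j\theta^j\W_j[h],\ \sum_j\theta^{n-j}\W_j[h]\Big\}\le\sum_j\theta^j\W_j[|h|].
\end{equation}

A Boolean function is \emph{shifted} if it is increasing and, for all $i<j$, does not decrease when $(x_i,x_j)=(-1,1)$ is changed to $(1,-1)$. In this case $\hat f_1\ge\dots\ge\hat f_n\ge0$. The restrictions $f_\pm=f(\pm1,\cdot)$ and the dual $1-f(-x)$ are again shifted. The next lemma is proved in \ref{app:basic}. Its first statement is the standard compression argument (cf.\ \cite{rr}).

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $\PP[Z=z]$ is a nonincreasing function of $|z|$, then the minimum sensitivity at each size is attained by a shifted function.
\item Let $f$ be an increasing Boolean function of $m\le n$ variables, let $1\le r\le n$, and let $p=r/n$. Then $\BS_{m,r}[f]\ge\beta_{n,r}\NS_p[f]/(2p)$. Moreover, $\beta_{m,r}\ge\beta_{n,r}$ for $1\le m\le n$.
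\item If $f$ is an increasing function of $n$ variables and $0<\theta<1$, then
\[
\sum_{j\ge n/2}\theta^{n-j}\W_j[f]\le\frac2n\sum_j\min\Big\{j,\frac1{1-\theta}\Big\}\W_j[f].
\]
\end{enumerate}
\end{lem}

For a Boolean $f$ of $m$ variables, the restrictions $f_\pm$ have means $\E f\pm\hat f_1$. Condition on $Z_1$, and when $Z_1=-1$ bound the expected absolute difference by the difference of these means. This gives
\begin{equation}\label{eq:rec}
\BS_{m,r}[f]\ge\beta_{m,r}\hat f_1+(1-\beta_{m,r})\frac{\BS_{m-1,r}[f_+]+\BS_{m-1,r}[f_-]}2,
\end{equation}
with equality if $f_-\equiv0$ or $f_+\equiv1$.

Let $q_j=\binom{n-j}{\le r}/\binom n{\le r}$ be the probability that ball noise flips none of the first $j$ coordinates, and let
\[
\pi_i:=q_{i-1}\beta_{n-i+1,r}=\binom{n-i}{\le r-1}\Big/\binom n{\le r}.
\]
A lexicographic set has $\hat f_1=t_1(\alpha)$, and equality holds for it in \eqref{eq:rec}. One restriction is constant, and the other is lexicographic with mean $2\alpha$ or $2\alpha-1$. Since $t_i(2\alpha)=2t_{i+1}(\alpha)$, iteration yields
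\begin{equation}\label{eq:lexvalue}
\BS_{n,r}[1_{L_M}]=\sum_{i=1}^n\pi_it_i(\alpha).
\end{equation}
If $2^{n-k}$ divides $M$, the terms with $i>k$ vanish. It therefore remains to prove \eqref{eq:main}.

\subsection{A Weighted Takagi Inequality}

For a sequence $w=(w_1,w_2,\dots)$, write $w'=(w_2,w_3,\dots)$ and define
\[
V_K^w(a,d):=\sum_{i=1}^K\Big(w_it_i(a)+(1-w_i)[t_i(a)-d]^+\Big),\qquad V^w:=\frac{V_k^w+V_{k+1}^w}2.
\]
We will take $a=\E f$ and $d=\hat f_1$. The second term in each summand is a penalty for having a smaller first influence than the lexicographic set.

\begin{lem}\label{lem:takagi}
Suppose that $\frac23\le w_i\le1$ for all $i$, that $0\le d\le t_1(a)$, and that $d_\pm\ge0$ satisfy $d_++d_-\le2d$. Then
\[
V^w(a,d)\le w_1d+\frac{V^{w'}(a+d,d_+)+V^{w'}(a-d,d_-)}2.
\]
\end{lem}

The proof is in \ref{app:takagi}. For shifted $f$, write $V^w[f]=V^w(\E f,\hat f_1)$, where $\hat f_1=0$ if $f$ has no variables. The first Fourier coefficients of $f_+$ and $f_-$ average to $\hat f_2\le\hat f_1$ (or to $0$, if $f$ has one variable). Hence
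\begin{equation}\label{eq:Vrec}
V^w[f]\le w_1\hat f_1+\tfrac12\big(V^{w'}[f_+]+V^{w'}[f_-]\big).
\end{equation}

\subsection{Shifted Functions with Small Influences}

The next lemma is in the spirit of Bourgain's theorem \cite{bourgain} that functions with small influences are sensitive to noise. We need a bound that is uniform in the mean.

\begin{lem}\label{lem:mart}
Let $f$ be shifted with mean $0<a\le\frac12$, let $\ell=\log_2(1/a)$, and let $0<p\le\frac12$. If $\hat f_1+2\NS_p[f]\le a/900$, then $\NS_p[f]\ge4.4\,pa\ell$.
\end{lem}

\begin{proof}
Put $\nu=\NS_p[f]/a$ and $\epsilon=0.009$. Let $\xi$ be uniform on $f^{-1}(1)$, and let $\zeta=\xi\circ Z$ with independent i.i.d.\ noise $Z$. Then $\PP[f(\zeta)=0]=\nu$. Let $\mathcal F_j$ be generated by the first $j$ coordinates of $\xi$ and $Z$.

Let $m_j(x)$ be the mean of $f$ with its first $j$ variables fixed to $x_1,\dots,x_j$. We can write $m_j(x)=m_{j-1}(x)(1+\delta_j(x)x_j)$, where $\delta_j(x)\in[0,1]$ depends only on $x_1,\dots,x_{j-1}$. Put $\delta_j=\delta_j(\xi)=\E[\xi_j\mid\mathcal F_{j-1}]$. Since restrictions of $f$ are shifted,
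\[
\E[\delta_{j+1}\mid\mathcal F_{j-1}]=\E[\xi_{j+1}\mid\mathcal F_{j-1}]\le\delta_j.
\]
Thus $(\delta_j)$ is a nonnegative supermartingale starting at $\hat f_1/a$. Next consider
\[
R_j:=\frac{m_j(\zeta)}{m_j(\xi)}=R_{j-1}\frac{1+\delta_j(\zeta)\xi_jZ_j}{1+\delta_j\xi_j}.
\]
Given $\mathcal F_{j-1}$ and $Z_j$, we have $\xi_j=\pm1$ with probabilities $(1\pm\delta_j)/2$. So $R_j$ and $a/m_j(\xi)$ are supermartingales starting at $1$. Also $R_n=f(\zeta)$. For each $t>0$, it follows that $[t-R_j]^+$ is a submartingale whose total expected increase is $\nu\min\{t,1\}\le\nu$.

Let $T$ be the first $j<n$ with $\delta_{j+1}>\epsilon$ or $|R_j-1|>\epsilon$, and let $T=n$ if there is none. We have $\E[1-R_T]^+\le\nu$ and $\E R_T\le1$, so $\E|R_T-1|\le2\nu$. Together with the maximal inequality for $(\delta_j)$, this gives
\[
q:=\PP[T<n]\le\frac{\hat f_1/a+2\nu}\epsilon\le\frac18.
\]
We now use the entropy bound $\frac{1+\delta}2\log_2(1+\delta)+\frac{1-\delta}2\log_2(1-\delta)\le\delta^2$, and then Jensen's inequality on $\{T<n\}$ with $\E[a/m_T(\xi)]\le1$. Since $m_n(\xi)=1$ and $\ell\ge1$, we get
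\begin{equation}\label{eq:info}
\E\sum_{j\le T}\delta_j^2\ge\E\log_2\frac{m_T(\xi)}a\ge(1-q)\ell-q\log_2\frac1q\ge\frac{7\ell-3}8\ge\frac\ell2.
\end{equation}

Given $\mathcal F_{j-1}$, the event $\{Z_j=-1,\xi_j=1\}$ has probability $p(1+\delta_j)/2$, and on it $R_j\le R_{j-1}/(1+\delta_j)$. So for $t\in I_j:=[R_{j-1}/(1+\delta_j),R_{j-1}]$, the conditional expected increase of $[t-R_j]^+$ at step $j$ is at least
\[
\frac{p(1+\delta_j)}2\Big(t-\frac{R_{j-1}}{1+\delta_j}\Big).
\]
The integral of this over $I_j$ is $pR_{j-1}^2\delta_j^2/(4(1+\delta_j))$. For $j\le T$, we have $I_j\subseteq[1-2\epsilon,1+\epsilon]$. Integrating over the latter interval and summing over $j$ gives
\[
3\epsilon\nu\ge\frac{p(1-\epsilon)^2}{4(1+\epsilon)}\,\E\sum_{j\le T}\delta_j^2.
\]
By \eqref{eq:info}, $\nu\ge\frac{(1-\epsilon)^2}{24\epsilon(1+\epsilon)}p\ell\ge4.4\,p\ell$.
\end{proof}

\subsection{The Induction}

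Put $p=r/n$ and $\beta=\beta_{n,r}$, so that $k\beta\le kp\le10^{-4}$. Let $v=(\frac23,\frac23,\dots)$.

\begin{claim}\label{cl:tail}
Every shifted $f$ of $m\le n$ variables satisfies $\BS_{m,r}[f]\ge1.02\,\beta V^v[f]$.
\end{claim}

\begin{proof}
We use induction on $m$. Both sides vanish for constant $f$, and both are unchanged on passing to the dual. So assume that $0<a:=\E f\le\frac12$. Write $d=\hat f_1$, $V=V^v[f]$, and $\ell=\log_2(1/a)$.

By \eqref{eq:rec}, the induction hypothesis, \eqref{eq:Vrec}, and $\beta\le\beta_{m,r}$,
\[
\BS_{m,r}[f]\ge\beta_{m,r}d+1.02\,\beta(1-\beta_{m,r})(V-\tfrac23d)\ge1.02\,\beta V+\beta_{m,r}(0.32\,d-1.02\,\beta V).
\]
Suppose that the claim fails for $f$. Then this inequality gives $d<3.19\,pV$, and Statement 2 of Lemma \ref{lem:basic} gives $\NS_p[f]<2.04\,pV$.

Since $t_i(a)\le\min\{a,2^{-i}\}$, we have
\[
V\le(k+\tfrac12)a\le1.5\,ka\qquad\text{and}\qquad V\le\lfloor\ell\rfloor a+2^{-\lfloor\ell\rfloor}\le(\ell+1)a\le2\ell a.
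\]
The first bound yields $d+2\NS_p[f]<7.27\cdot1.5\cdot10^{-4}a<a/900$. The second yields $\NS_p[f]<4.08\,pa\ell$. This contradicts Lemma \ref{lem:mart}.
\end{proof}

Now set $w_i=\pi_i/\beta$ for $i\le k$ and $w_i=\frac23$ for $i>k$. We have $q_k\ge1-k\beta>1/1.02$, and $q_k\beta\le\pi_i\le\pi_1=\beta$ for $i\le k$. So all $w_i$ lie in $[\frac23,1]$. For $j=k,k-1,\dots,0$ and every shifted $f$ of $n-j$ variables, we show that
\[
q_j\BS_{n-j,r}[f]\ge\beta V^{(w_{j+1},w_{j+2},\dots)}[f].
\]
For $j=k$, this follows from Claim \ref{cl:tail}. For $j<k$, inequality \eqref{eq:rec} reads
\[
q_j\BS_{n-j,r}[f]\ge\beta w_{j+1}\hat f_1+\frac{q_{j+1}}2\big(\BS_{n-j-1,r}[f_+]+\BS_{n-j-1,r}[f_-]\big),
\]
so the case $j$ follows from the case $j+1$ and \eqref{eq:Vrec}.

At $j=0$ we obtain $\BS_{n,r}[f]\ge\beta V^w[f]\ge\sum_{i\le k}\pi_it_i(\E f)$. By Statement 1 of Lemma \ref{lem:basic}, the resulting bound holds for all Boolean $f$. This is \eqref{eq:main}.\qed

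\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

Let $\kappa_j^{N,r}$ be the eigenvalues of sphere noise of radius $r$ in dimension $N$. These are normalized Krawtchouk polynomials, and $\kappa_{N-j}^{N,r}=(-1)^r\kappa_j^{N,r}$. By \cite[Lemma 3]{yu}, ball noise with $r<n$ has eigenvalues
\begin{equation}\label{eq:eig}
\mu_j=\mu_1\kappa_{j-1}^{n-1,r}\quad(1\le j\le n),\qquad\mu_1=1-2\beta_{n,r}>0.
\end{equation}
The next lemma is proved in \ref{app:kraw}. Its first bound, with an unspecified constant in the exponent, is due to Harrow, Kolla, and Schulman \cite{hks}.

\begin{lem}\label{lem:kraw}
Let $0<r<N$, $r^*=\min\{r,N-r\}$, and $\sigma=1-2r/N$. For $0\le j\le N/2$,
\[
|\kappa_j^{N,r}|\le e^{-jr^*/(2N)}\qquad\text{and}\qquad\kappa_j^{N,r}-\sigma^j=O(\min\{j/N,1/r^*\}).
\]
\end{lem}

We may assume that $n\ge4$. Put $\omega_j=\min\{j/n,1/r\}$ and $\theta=e^{-r/(4n)}$. In each case below, $p$ lies in $[\frac r{2n},\frac rn]$ and $\rho=1-2p$. Then $1-\rho^j\ge1-e^{-jr/n}\ge r\omega_j/2$, so every Boolean $f$ satisfies
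\begin{equation}\label{eq:omega}
\sum_j\omega_j\W_j[f]\le\frac2r\NS_p[f].
\end{equation}

\begin{lem}\label{lem:transfer}
Let $m\in\{n-1,n\}$. Suppose that $\mu_j=\rho^j+O(\omega_j)$ for $j\le n/2$, and that $\mu_j=O(\theta^{m-j})$ for $n/2<j\le m$. Then every increasing Boolean $f$ of $m$ variables satisfies
\[
\sum_j(1-\mu_j)\W_j[f]=(1+O(1/r))\NS_p[f].
\]
\end{lem}

\begin{proof}
For $j>n/2$, we have $\rho^j\le e^{-r/2}=O(\omega_j)$. Since $1/(1-\theta)=O(n/r)$, Statement 3 of Lemma \ref{lem:basic} gives $\sum_{j>n/2}|\mu_j|\W_j=O(\sum_j\omega_j\W_j)$. Hence $\sum_j|\mu_j-\rho^j|\W_j=O(\sum_j\omega_j\W_j)$, and \eqref{eq:omega} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\emph{Ball noise.} Take $p=\beta_{n,r}$. As $\binom ni$ increases for $i\le r$, we have $r/2\le\E|Z|\le r$, so $p$ is in the required range. Put $\sigma=1-2r/(n-1)$. Then $\sigma\le\rho$ and $\max\{\rho,|\sigma|\}\le1-r/n$. By \eqref{eq:eig}, $\mu_1=\rho$ and $\mu_2=\rho\sigma$. Therefore
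\begin{equation}\label{eq:var}
\operatorname{Var}\Big(\sum_iZ_i\Big)=n(1-\rho^2)-n(n-1)\rho(\rho-\sigma),\qquad\text{so}\quad0\le\rho(\rho-\sigma)\le\frac1{n-1}.
\end{equation}
For $j\ge1$, it follows that
\[
|\rho\sigma^{j-1}-\rho^j|\le\frac{j-1}{n-1}(1-r/n)^{j-2}=O(\omega_j).
\]
Apply Lemma \ref{lem:kraw} with $N=n-1$, noting that $r^*\ge r/2$. It gives $\mu_j=\rho^j+O(\omega_j)$ for $j\le n/2$, and $|\mu_j|\le|\kappa_{n-j}^{n-1,r}|\le\theta^{n-j}$ for $j>n/2$. So Lemma \ref{lem:transfer} applies. Both minima in \eqref{eq:ball} are attained by increasing functions, which proves \eqref{eq:ball}.

\emph{Sphere noise, odd $r$.} Take $p=r/n$ and write $\kappa_j=\kappa_j^{n,r}$. Lemmas \ref{lem:kraw} and \ref{lem:transfer}, applied to an increasing minimizer of $\NS_p$, give the upper bound in \eqref{eq:odd}. For $j>n/2$, we have $\kappa_j=-\kappa_{n-j}=-\rho^{n-j}+O(1/r)$. Hence $\kappa_j\le\rho^j+O(\omega_j)$ for all $j$. By \eqref{eq:omega}, $\Sp_{n,r}[f]\ge(1-O(1/r))\NS_p[f]$ for every Boolean $f$. This is the lower bound.

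\emph{Sphere noise, even $r$.} Again take $p=r/n$. Let $H$ be the subgroup $\{x:x_1\cdots x_n=1\}$, and let $e(A)$ count the pairs in $A$ at distance exactly $r$. No such pair joins $H$ to its complement. Translating the complement onto $H$, we can therefore describe $A$ by two sets $A_1,A_2\subseteq H$ with
\[
|A_1|+|A_2|=M\le|H|\qquad\text{and}\qquad e(A)=e(A_1)+e(A_2).
\]
If $A_2\ne\emptyset$, then $A_1\ne H$, so we can translate $A_2$ within $H$ to make $A_2\not\subseteq A_1$. Replacing the pair by $(A_1\cup A_2,A_1\cap A_2)$ preserves the total size, does not decrease $e(A_1)+e(A_2)$, and decreases $|A_2|$. Hence some minimizer $A$ of $\Sp_{n,r}$ lies in $H$.

Deleting the last coordinate identifies a set $A\subseteq H$ with a Boolean function $g$ of $n-1$ variables, and
\[
2\Sp_{n,r}[1_A]=\sum_{j<n}(1-\kappa_j)\W_j[g].
\]
To be able to compress $g$, we introduce another noise. Condition i.i.d.\ noise on lying in $H$, and delete its last coordinate. The probability of $z$ is then proportional to $(p/(1-p))^{2\lceil|z|/2\rceil}$, which is nonincreasing in $|z|$. The eigenvalues are $\mu_j=(\rho^j+\rho^{n-j})/(1+\rho^n)$. For $j\le n/2$, we have $\rho^{n-j}\le e^{-r}$, and thus
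\[
\mu_j-\rho^j=\frac{\rho^{n-j}(1-\rho^{2j})}{1+\rho^n}=O(\omega_j),\qquad1-\mu_j=\frac{(1-\rho^j)(1-\rho^{n-j})}{1+\rho^n}\ge\frac{r\omega_j}8.
\]
By Lemma \ref{lem:kraw}, $1-\kappa_j=(1+O(1/r))(1-\mu_j)$ for $j\le n/2$. The same holds for all $j$, because both sequences are invariant under $j\mapsto n-j$. So
\[
2\Delta_{\rm S}^{(n)}(M,r)=(1+O(1/r))\min_g\sum_{j<n}(1-\mu_j)\W_j[g].
\]
By Lemma \ref{lem:basic}, this minimum and $\Delta_\IID^{(n-1)}(M,p)$ are both attained by increasing functions. Since $0\le\mu_j\le2\rho^{n-j}$ for $j>n/2$, Lemma \ref{lem:transfer} with $m=n-1$ gives \eqref{eq:even}.
\end{proof}

To see that the error in \eqref{eq:ball} is of the right order, take $M=2^{n-2}$ and $r/n\to\beta\in(0,\frac12)$. Both minima are attained by subcubes \cite{yu,yt}, so they differ by $\rho(\rho-\sigma)/16$. The variance in \eqref{eq:var} stays bounded, because $r-|Z|$ has geometric tails. The difference is therefore asymptotic to $(1-\rho^2)/(16n)$.

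\begin{proof}[Proof of Corollary \ref{cor:conj}]
In the ball case, $0\le\rho-(1-2r/n)\le\min\{\rho,\rho-\sigma\}$. So \eqref{eq:var} gives $\beta_{n,r}\to\beta$. Moreover,
\[
|\NS_p[f]-\NS_\beta[f]|\le\sup_j|(1-2p)^j-(1-2\beta)^j|\to0\qquad\text{as }p\to\beta,
\]
uniformly in $f$ and $n$. Thus \eqref{eq:ball} gives the first limit. Likewise, \eqref{eq:even} gives $2(\alpha-\Gamma_{\rm S}^{(n)})\to2\alpha-\Gamma_\IID(2\alpha,\beta)$, which is the second.
\end{proof}

\section{Proof of Theorem \ref{thm:eighth}}\label{sec:eighth}

We show that a set better than $L_M$ must be close to $L_M$, and then that no set close to $L_M$ is better.

Suppose that the theorem is false. Then there are counterexamples with $n\to\infty$ and $\limsup r/n\le\frac12$. By taking complements, using \cite{kkl} for $\alpha=\frac12$, and passing to a subsequence, we may fix $\alpha\in\{\frac18,\frac14,\frac38\}$. By Theorem \ref{thm:lex}, we may also assume that $r/n\to\beta\in(0,\frac12]$.

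Put $\rho=1-2\beta$, $\lambda_j=\kappa_{j-1}^{n-1,r}$, and $g=1_{L_M}$. By Lemma \ref{lem:basic} and \eqref{eq:eig}, there are shifted functions $f$ of mean $\alpha$ with
\begin{equation}\label{eq:better}
\sum_{j\ge1}\lambda_j\W_j[f]>\sum_{j\ge1}\lambda_j\W_j[g].
\end{equation}
Lemma \ref{lem:kraw} gives $\lambda_j=\rho^{j-1}+o(1)$ uniformly for $1\le j\le n/2$, where $0^0=1$. With $\theta=e^{-\beta/4}$ and $n$ large, it also gives
\begin{equation}\label{eq:decay}
|\lambda_j|\le\theta^{\min\{j-1,\,n-j\}}.
\end{equation}

\subsection{Convergence to the Lexicographic Set}

Define
\[
a_i=8\hat f_i,\qquad\psi(x)=\sum_ia_ix_i,\qquad u=64\sum_{\text{even }j\ge2}\W_j[f],\qquad v=64\sum_{\text{odd }j\ge3}\W_j[f].
\]
By Parseval's identity, $\|a\|_2^2+u+v=64\alpha(1-\alpha)$. We mark the corresponding quantities for $g$ by a star. Omitting zero entries, they are as follows.
\[
\begin{array}{c|cccc}
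\alpha&a^*&u^*&v^*&64\alpha(1-\alpha)\\\hline
1/8&(1,1,1)&3&1&7\\
1/4&(2,2)&4&0&12\\
3/8&(3,1,1)&3&1&15
\end{array}
\]
By \eqref{eq:decay} and Statement 3 of Lemma \ref{lem:basic}, replacing $\lambda_j$ by $\rho^{j-1}$ in \eqref{eq:better} changes each side by $o(1)$. Subtract both sides from $\alpha(1-\alpha)$ and divide by $1-\rho$. Since $g$ has degree at most three, we obtain
\begin{equation}\label{eq:uv}
u+(1+\rho)v\le u^*+(1+\rho)v^*+o(1).
\end{equation}
The function $f(x)+f(-x)$ is integer-valued, with mean $2\alpha$ and variance $u/16$. Hence $u\ge32\alpha(1-2\alpha)=u^*$. The function $G(x)=4(f(x)-f(-x))$ takes values in $\{0,\pm4\}$, and
\begin{equation}\label{eq:v}
v=\E(G-\psi)^2\ge\E\dist(\psi,4\ZZ)^2.
\end{equation}
For $l=1,2$, put $\phi_l=\E\cos(l\pi\psi/2)=\prod_i\cos(l\pi a_i/2)$. Since $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$,
\begin{equation}\label{eq:phi}
|\phi_l|\le\exp\Big(-\frac{\pi^2}8\sum_i\dist(la_i,2\ZZ)^2\Big).
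\end{equation}

\begin{claim}\label{cl:conv}
$\|a-a^*\|_2\to0$.
\end{claim}

\begin{proof}
Let $\alpha=\frac14$. Then \eqref{eq:uv} gives $v\to0$ and $\|a\|_2^2\to8$. By \eqref{eq:v}, $\phi_1\to1$. By \eqref{eq:phi}, $a$ is within $o(1)$ of a nonincreasing vector of nonnegative even integers. The only such vector of squared norm $8$ is $a^*$.

Now let $\alpha\in\{\frac18,\frac38\}$. From \eqref{eq:uv} and $u\ge3$, we get $v\le1+o(1)$, and then
\begin{equation}\label{eq:five}
u+2v\le5+o(1).
\end{equation}
Put $b_i=\dist(a_i,2\ZZ)$. Since $0\le a_i\le8\alpha\le3$, we have $b_i^2=a_i^2-4[a_i-1]^+$.

For $\alpha=\frac18$, all $[a_i-1]^+$ vanish. For $\alpha=\frac38$, their sum is at most $2$. Indeed, let $s=X_1+\dots+X_m$, so that $a_1+\dots+a_m=8\E[fs]$. We have $\E|s|\le(\lceil m/2\rceil+1)/2$, since $\E|s|$ equals $1$ at $m=1$ and increases by $\PP[s=0]$ when $m$ increases by one. For even $m$, this gives $8\E[fs]\le4\E|s|\le m+2$. For odd $m$, it gives $8\E[fs]\le3+8\E[s-1]^+=4\E|s|-1\le m+2$. Now take $m$ to be the number of $a_i>1$.

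For both densities, we conclude that
\begin{equation}\label{eq:b}
\sum_ib_i^2\ge7-u-v\ge2+v-o(1).
\end{equation}

The next two estimates are variants of Lemmas 2.3 and 2.2 of \cite{fh}. The function $F(c)=(\frac2\pi\arccos c)^2$ is a power series in $1-c$ with nonnegative coefficients, so $F''$ is decreasing on $(-1,1)$. Hence
\[
\frac{F(c)-1+4c/\pi}{c^2}=\int_0^1(1-t)F''(tc)\,dt
\]
is at least its value at $c=1$, which is $4/\pi-1>\frac14$. Taking $c=\cos(\pi\psi/2)$ in \eqref{eq:v} gives
\begin{equation}\label{eq:trig}
v\ge1-\frac4\pi\phi_1+\frac{1+\phi_2}8.
\end{equation}
For large $n$, \eqref{eq:phi} and \eqref{eq:b} give $|\phi_1|\le0.1$, so $v\ge0.87$. Using them again, we get $\sum_ib_i^2\ge2.8$ and $|\phi_1|\le1/27$.

We next show that $1+\phi_2\ge12|\phi_1|$. This is clear if $\phi_2\ge-\frac12$. Otherwise, since $\phi_2=\prod_i\cos\pi b_i$, an odd number of the $b_i$ exceed $\frac12$. If only one did, \eqref{eq:phi} would give $|\phi_2|\le e^{-0.9\pi^2}<\frac12$. So at least three do. Let $c_1,c_2,c_3$ be the values of $\cos(\pi b_i/2)$ for three of them. By the AM--GM inequality,
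\[
|\phi_2|\le\prod_{i=1}^3(1-2c_i^2)\le e^{-6(c_1c_2c_3)^{2/3}}\le e^{-6|\phi_1|^{2/3}}\le e^{-18|\phi_1|}\le1-12|\phi_1|,
\]
where the last two steps use $|\phi_1|\le1/27$.

Thus \eqref{eq:trig} gives $v\ge1+(\frac18-\frac1{3\pi})(1+\phi_2)$. With \eqref{eq:five} and $u\ge3$, this forces $v\to1$, $u\to3$, and $\phi_2\to-1$. By \eqref{eq:phi}, $a$ is within $o(1)$ of a nonincreasing vector $\tilde a$ of nonnegative integers, of squared norm $3$ if $\alpha=\frac18$ and $11$ if $\alpha=\frac38$.

In the first case $\tilde a=a^*$. In the second case, either $\tilde a=a^*$ or $\sum_i\tilde a_i\ge7$. The form $\tilde\psi=\sum_i\tilde a_ix_i$ takes odd values, so $|G-\tilde\psi|\ge1$ everywhere. If $\sum_i\tilde a_i\ge7$, then $|G-\tilde\psi|\ge3$ with probability at least $2^{-11}$. For large $n$, this contradicts $\E(G-\tilde\psi)^2=v+o(1)\to1$.
\end{proof}

In all three cases, $\psi^*\ge3$ on $L_M$ and $\psi^*\le1$ off $L_M$. By Claim \ref{cl:conv},
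\[
\epsilon:=\E|f-g|\le\E[(g-f)(\psi^*-2)]=\tfrac18\langle a^*-a,a^*\rangle\to0.
\]

\subsection{Local Optimality}

Let $\mathbb T$ be the operator that multiplies level $j\ge1$ by $\lambda_j$ and sends constants to $0$. With $h=f-g$, inequality \eqref{eq:better} becomes
\begin{equation}\label{eq:local}
2\E[h\,\mathbb Tg]+\E[h\,\mathbb Th]>0.
\end{equation}

The function $\mathbb Tg$ depends only on $x_1,x_2,x_3$. It converges to $\psi^*/8$ if $\rho=0$. If $\rho>0$, it converges to $(\E g(x\circ Z)-\alpha)/\rho$, where $Z$ is i.i.d.\ noise of rate $\beta$. In either case, the minimum of the limit on $L_M$ exceeds its maximum off $L_M$. This is clear for $\rho=0$ and for subcubes. For $\alpha=\frac38$ and $\rho>0$, the two extreme values of $\E g(x\circ Z)$ are $(1-\beta)(1-\beta+\beta^2)$ and $(1-\beta)(2\beta-\beta^2)$, which differ by $(1-\beta)^2\rho$.

Now $h=-1$ on a subset of $L_M$ of measure $\epsilon/2$, $h=1$ on a subset of the complement of the same measure, and $h=0$ elsewhere. So $2\E[h\,\mathbb Tg]\le-\gamma\epsilon$ for some fixed $\gamma>0$ and all large $n$.

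The small-set expansion theorem \cite[p.~264]{od} states that $\sum_j\theta^j\W_j[1_D]\le\epsilon^{2/(1+\theta)}$ for every set $D$ of measure $\epsilon$. Combining it with \eqref{eq:decay} and \eqref{eq:abs}, we get
\[
\E[h\,\mathbb Th]\le(1+\theta^{-1})\epsilon^{2/(1+\theta)}=o(\epsilon).
\]
This contradicts \eqref{eq:local} and proves Theorem \ref{thm:eighth}.\qed

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Take $r=2\lfloor\beta n/2\rfloor$. For large $n$, Theorem \ref{thm:lex} or Theorem \ref{thm:eighth} shows that $\Delta_{\rm B}^{(n)}(\alpha2^n,r)$ is given by \eqref{eq:lexvalue}. By Section \ref{sec:comp}, the eigenvalues of ball noise satisfy $\mu_j\to(1-2\beta)^j$ for each fixed $j$. So $(Z_1,\dots,Z_k)$ converges in law to i.i.d.\ noise, and $\pi_i\to\beta(1-\beta)^{i-1}$. Now apply Corollary \ref{cor:conj}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app:basic}

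Statement 1: Let $\tau$ negate $x_i$ and put $U=\{x_i=1\}$, or let $\tau$ exchange $x_i$ and $x_j$ for some $i<j$ and put $U=\{x_i>x_j\}$. For $x,y\in U$, the Hamming distance satisfies
\[
d_{\rm H}(x,y)=d_{\rm H}(\tau x,\tau y)\le d_{\rm H}(x,\tau y)=d_{\rm H}(\tau x,y).
\]
Points fixed by $\tau$ are equidistant from $x$ and $\tau x$. For each $x\in U$, place the larger of $f(x),f(\tau x)$ at $x$ and the smaller at $\tau x$. By the rearrangement inequality, the stability does not decrease. If $f$ changes, then $\sum_i(n+1-i)\hat f_i$ increases. So finitely many such operations lead to a shifted function.

Statement 2: Regard $f$ as a function of $n$ variables. Let $D_if\ge0$ be half the difference of its restrictions to $x_i=1$ and $x_i=-1$. Changing $z_i$ from $1$ to $-1$ decreases $\E[f(X)f(X\circ z)]$ by $2\E[D_if(X)D_if(X\circ z)]\ge0$. Thus $s_d:=\Sp_{n,d}[f]$ is nondecreasing in $d$. It follows that, in every dimension, the ball-noise sensitivity of an increasing function is nondecreasing in the radius.

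Given the noise on the $n-m$ unused coordinates, ball noise on the others is uniform on a ball of radius at most $r$. Hence $\BS_{m,r}[f]\ge\BS_{n,r}[f]$. For $f=(1+x_1)/2$, this says that $\beta_{m,r}\ge\beta_{n,r}$.

Let $1\le d\le r$. A uniformly random set of $l$ coordinates can be split into $\lceil l/d\rceil$ uniformly distributed sets of size at most $d$. The triangle inequality then gives $s_l\le\lceil l/d\rceil s_d$. Averaging over a binomial $l$ of mean $r$, we get $\NS_p[f]\le(1+r/d)s_d\le2rs_d/d$. Finally, we average the inequality $s_d\ge d\,\NS_p[f]/(2r)$ over $d=|Z|$ for ball noise. Since $\E|Z|=n\beta_{n,r}$, this gives $\BS_{n,r}[f]\ge\beta_{n,r}\NS_p[f]/(2p)$.

Statement 3: Apply \eqref{eq:abs} to the nonnegative function $D_if$ of $n-1$ variables, and sum over $i$. This gives $\sum_jj\theta^{n-j}\W_j[f]\le\sum_jj\theta^{j-1}\W_j[f]$. It remains to note that $j\theta^{j-1}\le1+\theta+\dots+\theta^{j-1}\le\min\{j,1/(1-\theta)\}$.\qed

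\section{Proof of Lemma \ref{lem:takagi}}\label{app:takagi}

If $d=0$, the two sides are equal, so let $d>0$. Put
\[
y_i=t_i(a),\qquad z_i=t_i(d),\qquad e_i=|y_i-z_i|,\qquad u_i=\tfrac12\big(t_i(a+d)+t_i(a-d)\big).
\]
Note that $t_{i+1}=\min\{t_i,2^{-i}-t_i\}$. The numbers $t_i(a\pm d)$ are $|y_i-z_i|$ and $\min\{y_i+z_i,2^{1-i}-y_i-z_i\}$, in some order. Hence
\begin{equation}\label{eq:u1}
u_i=\min\big\{\max\{y_i,z_i\},\ 2^{-i}-\min\{y_i,z_i\}\big\}.
\end{equation}
Write $m_i=\max\{y_{i+1},z_{i+1}\}$. If $y_i$ and $z_i$ lie on the same side of $2^{-i-1}$, then $u_i=m_i$ and $e_{i+1}=e_i$. Otherwise $u_i=2^{-i}-m_i$ and $e_i-e_{i+1}=2^{-i}-2m_i\ge0$. In both cases $u_i=m_i+e_i-e_{i+1}$, and therefore
\begin{equation}\label{eq:u2}
u_i-y_{i+1}\ge e_i-e_{i+1}\ge0\qquad\text{and}\qquad u_i\ge e_i.
\end{equation}

For $c\le1$, the function $ct+(1-c)[t-d]^+=c\min\{t,d\}+[t-d]^+$ is jointly convex in $(t,d)$ and nonincreasing in $d$. So it suffices to prove that $D_k+D_{k+1}\ge0$, where
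\[
D_K:=w_1d+\sum_{i=1}^K\Big(w_{i+1}\min\{u_i,d\}+[u_i-d]^+-w_i\min\{y_i,d\}-[y_i-d]^+\Big).
\]
The sequence $y_i$ is nonincreasing and tends to $0$, and $y_1\ge d$. Let $j$ be the last index with $y_j\ge d$, and put $e=e_{j+1}\le d$. For $i\le j$, we have $z_i=d$, so $u_i=\min\{y_i,2^{-i}-d\}$. We distinguish three cases.

\begin{itemize}
\item $K<j$. For $i<j$, we have $2^{-i}-y_i\ge y_{i+1}\ge d$, so $u_i=y_i\ge d$. The sum telescopes to $D_K=w_{K+1}d\ge2e/3$.

\item $K=j$. Here $y_{j+1}=2^{-j}-y_j<d$, so $u_j=2^{-j}-d$. Thus $\min\{u_j,d\}=z_{j+1}\ge y_{j+1}$. This gives $\min\{u_j,d\}=y_{j+1}+e$ and $[u_j-d]^+=y_j-d-e$. Therefore
\[
D_j=w_{j+1}(y_{j+1}+e)-e\ge-e/3.
\]

\item $K>j$. For $i>j$, we have $y_i,z_i\le d$, and so $u_i\le d$ by \eqref{eq:u1}. Using \eqref{eq:u2}, we get
\begin{align*}
D_K&=D_j+\sum_{i=j+1}^K(w_{i+1}u_i-w_iy_i)\\
&=-(1-w_{j+1})e+\sum_{i=j+1}^{K-1}w_{i+1}(u_i-y_{i+1})+w_{K+1}u_K\\
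&\ge-\frac e3+\frac23\Big(\sum_{i=j+1}^{K-1}(e_i-e_{i+1})+e_K\Big)=\frac e3.
\end{align*}
\end{itemize}
At most one of $k$ and $k+1$ equals $j$, so $D_k+D_{k+1}\ge0$.\qed

\section{Proof of Lemma \ref{lem:kraw}}\label{app:kraw}

Write $\kappa_j=\kappa_j^{N,r}=\E(-1)^J$, where $J$ is the number of entries $-1$ among $Z_1,\dots,Z_j$. The variable $J$ is hypergeometric, so it has the law of a sum of independent Bernoulli variables \cite{vm}. If their parameters are $p_i$, then
\[
|\kappa_j|=\prod_i\sqrt{1-4p_i(1-p_i)}\le e^{-2\operatorname{Var}J},\qquad\operatorname{Var}J=\frac{j(N-j)r(N-r)}{N^2(N-1)}\ge\frac{jr^*}{4N}.
\]
This proves the first bound, which also holds trivially for $r\in\{0,N\}$.

Multiplying $Z_1\cdots Z_i$ by $\sum_lZ_l=N\sigma$ and taking expectations gives $(N-i)\kappa_{i+1}+i\kappa_{i-1}=N\sigma\kappa_i$. Conditioning on $Z_i\ne Z_{i+1}$ gives
\[
\kappa_{i-1}-\kappa_{i+1}=\frac{4r(N-r)}{N(N-1)}\kappa_{i-1}^{N-2,r-1}.
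\]
Let $1\le i<j\le N/2$. By the first bound and $(i-1)(r^*-1)\ge ir^*-N$,
\[
|\kappa_{i+1}-\sigma\kappa_i|=\frac iN|\kappa_{i-1}-\kappa_{i+1}|=O\Big(\frac{ir^*}{N^2}e^{-ir^*/(2N)}\Big).
\]
Since $\kappa_1=\sigma$ and $|\sigma|\le e^{-r^*/(2N)}$, we obtain
\[
|\kappa_j-\sigma^j|\le\sum_{i=1}^{j-1}|\sigma|^{j-1-i}|\kappa_{i+1}-\sigma\kappa_i|=O\Big(\frac{j^2r^*}{N^2}e^{-jr^*/(2N)}\Big).
\]
With $x=jr^*/N$, the last expression in parentheses equals both $\frac jNxe^{-x/2}$ and $\frac1{r^*}x^2e^{-x/2}$. The second bound follows.\qed

\end{document}
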